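\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Adv}{Adv}

\title{Sparse clustering at the Bayes rate:\\ the trade-off between running time and separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much separation is needed to cluster $X_i=z_i\theta+\varepsilon_i$, $i\le n$, within a given running time. Here $z_i=\pm1$, $\varepsilon_i\sim\mathcal N(0,I_p)$, $\log p\le n$, and $\theta$ is any $s$-sparse vector with $\|\theta\|\ge1$.

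For $1\le t\le s$ let $L=\max\{1,\log(tp/s^2)\}$, and suppose $D=tL\le n$. We give an algorithm that succeeds once $n\|\theta\|^4\gtrsim\min\{p,s^2L/t\}$. Its running time is polynomial in $n$, $p$ and the \emph{smaller} of $(ep/t)^t$ and $(en/D)^D$. Its expected error is at most $\Phi(-\|\theta\|)\exp(O(s\log(ep/s)/n))+e^{-n}$, and a correction of this order to the Bayes error is unavoidable. The main tool is PCA with matrix-valued feature weights. When $s\approx\sqrt p$ and $n=p^{o(1)}$, it clusters in polynomial time at a separation smaller than both the BBP and the covariance thresholding level by an unbounded factor.

We prove a lower bound that matches this trade-off up to a universal constant. It holds for tests based on polynomials of arbitrary degree whose monomials have tree decompositions with at most $t$ features and $D$ observations per bag.
\end{abstract}

\section{Introduction}

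When the number of features is much larger than the number of observations, clustering is often possible only because few features separate the groups. The basic model for this situation is
\begin{equation}\label{eq:model}
X_i=z_i\theta+\varepsilon_i,\qquad \varepsilon_i\overset{i.i.d.}{\sim}\mathcal N(0,I_p),\qquad z_i\in\{-1,1\},\qquad \|\theta\|_0\le s,\qquad i=1,\dots,n,
\end{equation}
with the loss
\[
\ell(\hat z,z)=\min_{\pi\in\{-1,1\}}\frac1n\sum_{i=1}^n\mathbf 1(\pi\hat z_i\ne z_i).
\]
Write $\Delta=\|\theta\|$. An oracle that knows $\theta$ mislabels each point with probability $\Phi(-\Delta)$, the Bayes error.

Without sparsity the problem is well understood \cite{LuZhou,Ndaoud}. Clustering becomes possible at the BBP transition $\Delta^4\asymp p/n$ \cite{BBP}. Below it, a natural approach is to select features and then apply PCA \cite{ASW,JinWang,JKW}. Jin, Ke and Wang \cite{JKW} conjectured that efficient methods then need $\Delta^4\gtrsim s^2/n$, ignoring logarithmic factors. Evidence for this comes from statistical queries \cite{FLWY}, reductions \cite{BB} and low-degree polynomials \cite{LWB,EGV}.

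Our starting point is the work of L\"offler, Wein and Bandeira \cite{LWB}. Their Theorem~2.1 assumes that $\log p\le n$, that $\|\theta\|_\infty\le\kappa\le\sqrt{\log p}$, and that
\begin{equation}\label{eq:LWB}
\tau_n^2=\frac{s^2(1+\kappa^2)\log p}{n\Delta^4}
\end{equation}
is small. It shows that a semidefinite program then has error at most $2\exp(-\frac{\Delta^2}2(1-O(\tau_n)-\Delta^{-1}))$ with high probability. Their low-degree lower bound applies below the BBP transition when $\Delta^4=o(s^2/(n\log pn))$. They ask whether the factor $\log p$ in \eqref{eq:LWB} can be removed.

More is known about logarithmic factors for the related task of estimating the direction of $\theta$ in sparse PCA, where the $z_i$ are Gaussian. Covariance thresholding \cite{DM} replaces $\log p$ by $\log(2+p/s^2)$ when $n$ is large enough. For smaller samples, d'Orsi, Kothari, Novikov and Steurer \cite{dKNS} obtain the factors $\log(2+p/s^2+p/n)$ and, in part of the range, $\log(p/s^2)+\log p/\log n$. Time $p^{O(t)}$ reduces the required value of $\Delta^4$ by a factor $t$ \cite{DKWB,HSV}. The strongest result of this kind that we know is due to Novikov \cite{Novikov}. It requires $n\gtrsim s\gtrsim t\log^2p$ and
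\begin{equation}\label{eq:Novikov}
\Delta^4\gtrsim\frac{s^2}{tn}\log\Big(2+\frac{tp}{s^2}\Big(1+\frac pn\Big)\Big).
\end{equation}
Removing the term $p/n$ is left open there.

In this article we give a trade-off between time and separation for all $s$ and all $n\ge\log p$, with no condition on $\|\theta\|_\infty$. Theorem~\ref{thm:main} improves on the results above in three ways. It removes the term $p/n$ and the side conditions from \eqref{eq:Novikov}. It attains the Bayes error up to a second-order term whose order is optimal (Theorem~\ref{thm:minimax}). Finally, it can be much faster than $p^{O(t)}$, because the search over features can be replaced by an eigenvalue problem whose size depends on $n$ and not on $p$. In particular, $t$ may tend to infinity while the running time stays polynomial (Corollary~\ref{cor:poly}).

The degree of a polynomial is too coarse a measure of cost to match this trade-off. We use a version of treewidth instead, and prove a matching lower bound for polynomials of any degree (Theorem~\ref{thm:width}). The answer to the question of \cite{LWB} is then as follows. The factor $\log p$ can always be replaced by $\log(e+p/s^2)$, and sometimes by a factor tending to zero. Under the low-degree conjecture of \cite{LWB}, it cannot be removed when $s\le p^{1/2-\Omega(1)}$ and $n\le p^{O(1)}$.

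\subsection*{Notation}
Throughout, $n\ge2$, $p\ge3$ and $1\le s\le p$. The data matrix is $X=[X_1,\dots,X_n]\in\RR^{p\times n}$. We call its rows features and its columns observations. The symbol $\|\cdot\|$ is the Euclidean or spectral norm, and $\Phi$ is the standard normal distribution function. For $y\in\RR^p$, the set $J_k(y)$ indexes the $k$ largest entries in absolute value, and $y_J$ is $y$ with the entries outside $J$ set to zero. The constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal. We put
\[
h_N(k)=k\max\{1,\log(eN/k)\}.
\]
This function increases in $k$. It satisfies $h_N(2k)\le2h_N(k)$ and $\binom Nk\le e^{h_N(k)}$. Running times count arithmetic operations, and an eigendecomposition is charged polynomial time.

\section{Results for two symmetric clusters}

For an integer $1\le t\le s$ define
\[
L_t=\max\Big\{1,\log\frac{tp}{s^2}\Big\},\qquad D_t=tL_t,
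\]
\begin{equation}\label{eq:defs}
\rho_t=\min\Big\{\sqrt{\frac pn},\ s\sqrt{\frac{L_t}{tn}}\Big\},\qquad
b_t=\min\{h_p(t),\,h_n(D_t)\},\qquad
\eta=\frac{s\log(ep/s)}n.
\end{equation}
At level $t$, the required squared separation will be $\rho_t$, and the logarithm of the running time will be of order $b_t+\log(np)$. Since $tp/s^2\le p/t$, we have $D_t\le b_t$.

\subsection{An algorithm with a time budget}

Let $Y\in\RR^{p\times m}$ have rows $y_1,\dots,y_p$. Feature selection followed by PCA computes a top eigenvector of $\sum_j\mathbf 1(j\in J)(y_jy_j^T-I)$. We replace the indicators by matrices. A \emph{weight family} is a sequence $\Pi=(\Pi_1,\dots,\Pi_p)$ of orthogonal projections on some $\CC^N$. Given $\Pi$, form
\begin{equation}\label{eq:M}
M=\sum_{j=1}^p(y_jy_j^T-I_m)\otimes\Pi_j .
\end{equation}
Take a unit eigenvector for the largest eigenvalue of $M$ and reshape it into an $m\times N$ matrix $F$. Let $\mathrm{PCA}(Y,\Pi)\in\RR^m$ be a top unit eigenvector of $\mathrm{Re}(FF^*)$. For $N=1$ this is ordinary PCA on the selected features. In general, the quantities
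\[
\lambda(\Pi)=\Big\|\sum_j\theta_j^2\Pi_j\Big\|,\qquad r(\Pi)=\Big\|\sum_j\Pi_j\Big\|
\]
play the roles of the retained signal and of the number of selected features.

Our matrix weights act on the space $\mathcal H_D$ of symmetric tensors in $(\CC^m)^{\otimes D}$, which has dimension $\binom{m+D-1}D$. For $\xi\in\CC^m\setminus\{0\}$, the operator
\[
\mathsf N_\xi=\sum_{a=1}^DI^{\otimes(a-1)}\otimes\frac{\xi\xi^*}{\|\xi\|^2}\otimes I^{\otimes(D-a)}
\]
preserves $\mathcal H_D$ and has eigenvalues in $\{0,\dots,D\}$. Let $\Pi_{D,L}(\xi)$ be its spectral projection in $\mathcal H_D$ for the eigenvalues that are at least $L$. If $\mathcal H_D$ is identified with the homogeneous polynomials of degree $D$, then $\mathsf N_\xi$ is a first-order differential operator. Hence $\Pi_{D,L}(\xi)$ can be computed in time polynomial in $m$, $D$ and $\dim\mathcal H_D$.

Below, a \emph{net} of a $d$-dimensional space is a $1/2$-net of its unit sphere with $e^{O(d)}$ points, obtained by normalising a grid. The universal constant $K$ is fixed in the proof of Lemma~\ref{lem:weights}.

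\begin{algorithm}[ht]
\caption{Estimating the direction}\label{alg:dir}
\KwIn{Matrices $Y^{(1)},\dots,Y^{(5)}\in\RR^{p\times m}$ with rows $y_j^{(l)}$, budget $b$}
\KwOut{Unit vector $\hat w\in\RR^p$}
\nl \emph{Scalar weights.} Let $t'\le p$ be the largest integer with $h_p(t')\le6b$. Take a net of each $t'$-dimensional coordinate subspace of $\RR^p$. For every $v$ in these nets, call the normalised vector $(Y^{(1)})^Tv$ a seed. If $m\le Kb$, add a net of $\RR^m$ to the seeds. For every seed $u$ and every $k\le p$, form the family $\Pi_j=\mathbf 1(j\in J_k(Y^{(2)}u))$.\\
\nl \emph{Matrix weights.} For all integers $1\le L\le D\le2b$ with $\dim\mathcal H_D\le e^{2b}$, form the family $\Pi_j=\Pi_{D,L}(y_j^{(1)}+\mathrm i\,y_j^{(2)})$.\\
\nl For every family $\Pi$ from steps 1 and 2, compute $u=\mathrm{PCA}(Y^{(3)},\Pi)$.\\
\nl For every such $u$ and every $k\le p$, put $y=Y^{(4)}u$ and $J=J_k(y)$, and add $y_J/\|y_J\|$ to a list $\mathcal W$.\\
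\nl Return a maximiser $\hat w$ of $\|(Y^{(5)})^Tw\|$ over $w\in\mathcal W$.
\end{algorithm}

\begin{algorithm}[ht]
\caption{Sparse clustering with budget $b$}\label{alg:main}
\KwIn{Data matrix $X\in\RR^{p\times n}$, budget $b$}
\KwOut{Labels $\hat z\in\{-1,1\}^n$}
\nl Draw independent standard Gaussian $p\times n$ matrices $G_1,\dots,G_6$, with average $\bar G$. Put $Y^{(l)}=X/\sqrt6+G_l-\bar G$.\\
\nl Split $\{1,\dots,n\}$ into $I_1,I_2$ of sizes $\lfloor n/2\rfloor,\lceil n/2\rceil$. For $a=1,2$, run Algorithm~\ref{alg:dir} on the columns $I_a$ of $Y^{(1)},\dots,Y^{(5)}$ to obtain $w_a$.\\
\nl Compute $T=w_1^T\big(Y^{(6)}(Y^{(6)})^T/n-I_p\big)w_2$.\\
\nl Return $\hat z_i=\sgn\langle w_1,X_i\rangle$ for $i\in I_2$, and $\hat z_i=\sgn(T)\sgn\langle w_2,X_i\rangle$ for $i\in I_1$.
\end{algorithm}

Several ingredients are borrowed. Selection followed by PCA is the method of \cite{JinWang,JKW}. Enumerating small seeds goes back to \cite{AKS} and is used for sparse PCA in \cite{HSV,Novikov}. Splitting the noise is a standard device, also used in \cite{LWB}. Spectral methods on symmetric tensors and on subsets were introduced for tensor PCA by Hastings \cite{Hastings} and by Wein, El Alaoui and Moore \cite{WEM}; see \cite{KX} for sharp norm bounds. What we add is the use of this space to build \emph{bounded} feature weights.

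\begin{theorem}\label{thm:main}
There are universal constants $C,c>0$ such that the following holds. Let $\log p\le b\le\min\{n,s\log(ep/s)\}$. Then Algorithm~\ref{alg:main} runs in time $n^{O(1)}e^{O(b)}$. Suppose that for some integer $1\le t\le s$,
\[
b_t\le b\qquad\text{and}\qquad\Delta^2\ge\max\{1,C\rho_t\}.
\]
Then, for every $z$ and every $s$-sparse $\theta$ of norm $\Delta$,
\begin{equation}\label{eq:rate}
\E\,\ell(\hat z,z)\le\min\Big\{\Phi(-\Delta)\,e^{C\eta},\ \exp\Big(-\frac{c\Delta^4}{\Delta^2+\rho_t^2}\Big)\Big\}+e^{-n}.
\end{equation}
\end{theorem}

If $\log p\le n$, every level $t$ with $D_t\le n$ is covered, by taking $b=\max\{b_t,\log p\}$. The second bound in \eqref{eq:rate} gives consistency as soon as $\Delta^2/(1+\rho_t)\to\infty$ and $n\to\infty$. Up to the term $e^{-n}$, the first bound gives the exponent $\Delta^2/2$ when $\eta=o(\Delta^2)$ and $\Delta\to\infty$, and it gives $(1+o(1))\Phi(-\Delta)$ when $\eta\to0$. The term $e^{-n}$ dominates only when all labels are recovered with probability at least $1-2ne^{-n}$.

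The smallest budget needs no knowledge of $s$ or $\Delta$.

\begin{corollary}\label{cor:poly}
Let $\log p\le n$ and $b=\min\{n,\log(ep)\}$. Then Algorithm~\ref{alg:main} runs in polynomial time, and:
\begin{enumerate}
\item[(i)] The bound \eqref{eq:rate} holds with $t=1$ whenever $\Delta\ge1$ and
\[
n\Delta^4\ge C\min\{p,\ s^2\log(e+p/s^2)\}.
\]
\item[(ii)] Let $s=\lceil\sqrt p\,\rceil$ and $\log^3p\le n=p^{o(1)}$, so that $R=\log p/\log(en)\to\infty$. If
\[
\Delta^4\ge C\,\frac{s^2}n\cdot\frac{\log^2R}R,
\]
then $\ell(\hat z,z)=0$ with probability tending to one.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), $D_1\le\log p\le n$ gives $b_1\le\min\{\log(ep),n\}$. For (ii), take $t=\lfloor R/\log R\rfloor$. Then $L_t\le\log R$, $D_t\le R$ and $b_t\le R\log(en)=\log p$. Moreover $\eta\lesssim s/\sqrt{n\log p}=o(\Delta^2)$ and $\Delta^2/n\to\infty$. Hence $\PP(\ell>0)\le n\E\ell\to0$.
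\end{proof}

Part (i) already improves Theorem~2.1 of \cite{LWB}, whose conclusion is trivial for $\Delta<1$. The condition on $\Delta$ is weaker and $\kappa$ has disappeared. The loss in the exponent, which is at least of order $s\sqrt{\log(p)/n}+\Delta$ there, becomes $O(\eta)$. The algorithm of \cite{LWB} does have the practical advantage of avoiding sample splitting.

Part (ii) allows $\Delta^4=o(p/n)$ and $\Delta^4=o(s^2/n)$ simultaneously. At this separation, enumerating seeds takes time $p^{\omega(1)}$, and enumerating labels takes time $2^n=p^{\omega(1)}$. So the conjecture of \cite{JKW} fails in the exact-order form stated in \cite[Section~2.2]{LWB}. On the polynomial scale considered in \cite{JKW} it is unaffected.

The analysis of Algorithm~\ref{alg:dir} uses only the norm of the label vector (Proposition~\ref{prop:dir}). It therefore also applies to sparse PCA with spike $\Delta^2\ge1$, where it removes the term $p/n$ from \eqref{eq:Novikov}.

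The next result shows that the factor $e^{C\eta}$ is needed even with unlimited computation.

\begin{theorem}\label{thm:minimax}
For $s\ge2$ and all $\Delta>0$,
\[
\inf_{\hat z}\ \sup_{z,\ \|\theta\|_0\le s,\ \|\theta\|=\Delta}\E\,\ell(\hat z,z)\ \ge\ \frac18\,\Phi(-\Delta)\exp\big(c\min\{\eta,\Delta^2\}\big).
\]
\end{theorem}

\subsection{Computational lower bounds}

We use the testing problem of \cite{LWB}. Under $\QQ$ the entries of $X$ are i.i.d.\ standard Gaussian. Under $\PP$ the data follow \eqref{eq:model} with $z$ uniform and $\theta$ independent of $z$. The support of $\theta$ is a uniform set of size $s$, and its nonzero entries are $\pm\Delta/\sqrt s$ with independent uniform signs.

\begin{definition}
The graph of a monomial $X^\alpha=\prod_{j,i}X_{ji}^{\alpha_{ji}}$ joins feature $j$ to observation $i$ if $\alpha_{ji}>0$, and has no isolated vertices. A tree decomposition is a tree whose nodes carry sets of vertices, called bags, such that every edge lies in some bag and the bags containing any given vertex form a subtree. The monomial has \emph{width $(v,k)$} if its graph has a tree decomposition with at most $v$ features and at most $k$ observations in every bag. Let $\mathcal V_{v,k}$ be the span of these monomials, and put
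\[
\Adv_{v,k}=\sup_{0\ne f\in\mathcal V_{v,k}}\frac{\E_\PP f}{\sqrt{\E_\QQ f^2}}.
\]
\end{definition}

Every $f\in\mathcal V_{v,k}$ satisfies $|\E_\PP f-\E_\QQ f|^2\le(\Adv_{v,k}^2-1)\operatorname{Var}_\QQ f$. Thus $\Adv_{v,k}=1+o(1)$ means that no such $f$ separates the two distributions, even weakly.

The space $\mathcal V_{1,D}$ contains all polynomials of degree at most $D$, so $\Adv_{1,D}$ bounds the norm of the low-degree likelihood ratio. Width places no limit on the degree, however. For example, $\mathcal V_{2,2}$ contains the sums over cycles of any length, which are the usual polynomial substitutes for spectral methods \cite{HS}. Width is related to time because a bag can be placed in the data matrix in $\binom pv\binom nk$ ways. A dynamic program along the decomposition, as in colour coding \cite{AYZ}, runs through all these placements.

\begin{theorem}\label{thm:width}
Let $1\le t\le s$ and $A\ge1$. If $A\Delta^4\le c\rho_t^2$, then
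\[
\Adv_{At,\,AD_t}^2\le1+CA\,\frac{\Delta^4}{\rho_t^2}.
\]
\end{theorem}

A reduction connects this testing problem to clustering. Unlike Theorem~2.4 of \cite{LWB}, it needs no lower bound on $\Delta$. Let $\mathcal P_\Delta$ be the set of pairs $(\theta,z)$ with $\|\theta\|_0\le s$ and $\|\theta\|\ge\Delta$.

\begin{theorem}\label{thm:reduction}
Let $\delta<1/2$. Suppose a clustering algorithm satisfies $\PP_{(\theta,z)}(\ell(\hat z,z)\le\delta)\ge\beta$ for all $(\theta,z)\in\mathcal P_\Delta$. Then two calls to it and $O(np)$ further operations give a test $\Psi$ with
\[
\E_\QQ\Psi+\sup_{(\theta,z)\in\mathcal P_{\sqrt2\Delta}}\E_{(\theta,z)}(1-\Psi)\le1-\beta^2+\frac8{(n-1)(1-2\delta)^4}.
\]
\end{theorem}

We draw three conclusions for $\log p\le n$, using that $D_{t+1}\le4D_t$.

First, fix a budget $b\ge b_1$ and let $t\le s$ be the largest level with $b_t\le b$. If $t<s$, a bag with $h_p(v)\le b$ and $h_n(k)\le b$ has $v\le t$ and $k\le4D_t$. If $t=s$, only monomials with at most $s$ features contribute to the advantage, and these have width $(s,1)$. In both cases, polynomials whose bags fit the budget fail when $\Delta^2=o(\rho_t)$. Algorithm~\ref{alg:main} succeeds when $\Delta^2\ge\max\{1,C\rho_t\}$.

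Second, let $s\le p^{1/2-\Omega(1)}$ and $n\le p^{O(1)}$. Then $D_1\asymp\log(pn)$ and $\rho_1^2\asymp s^2\log(p)/n$. If $\Delta^2=o(\rho_1)$, we may let $A\to\infty$ slowly. The low-degree likelihood ratio then has norm $1+o(1)$ at some degree $\omega(\log pn)$. Under Conjecture~2.1 of \cite{LWB}, the factor $\log p$ in \eqref{eq:LWB} is therefore necessary in this range. For sparse PCA and degree at most $n/\log^2n$, the corresponding degree bound is due to \cite{dKNS}.

Third, let $t_*\le s$ be the largest level with $D_{t_*}\le n$. Then $t_*=s$ or $n<4D_{t_*}$. Every monomial has width $(1,n)$, so in both cases Theorem~\ref{thm:width} with $A=4$ bounds the full $\chi^2$ divergence. Hence the last level of the algorithm reaches the information-theoretic threshold up to a constant, whenever that threshold is at least of order one.

The first two conclusions are evidence for computational hardness, and not proofs of it. In particular, we do not exclude an algorithm of a different kind that runs in time $(np)^{O(1)}e^{O(D_t)}$ when $D_t=o(b_t)$. We also make no claim about sharp constants in the separation.

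\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Algorithm~\ref{alg:dir} forms $e^{O(b)}$ families, each with $N\le e^{2b}$, and $p\le e^b$. This gives the running time, and also $\log|\mathcal W|\lesssim b$.

The matrices $Y^{(l)}$ in Algorithm~\ref{alg:main} are jointly Gaussian with mean $\theta z^T/\sqrt6$. Their entries are uncorrelated and have unit variance. So each call of Algorithm~\ref{alg:dir} receives
\begin{equation}\label{eq:input}
Y^{(l)}=\theta\zeta^T+E^{(l)},\qquad \zeta\in\RR^m,\qquad \frac n3\le m\le\frac{2n}3,\qquad\frac n{20}\le\|\zeta\|^2\le n,
\end{equation}
with independent standard Gaussian matrices $E^{(l)}$. Let $S$ be the support of $\theta$, and put
\[
\nu=\frac\zeta{\|\zeta\|},\quad \rho=\rho_t,\quad\omega=\sqrt{\frac{D_t}n},\quad k_*=\min\Big\{p,\Big\lceil\frac{2s^2}t\Big\rceil\Big\},\quad\Gamma=\frac{\Delta^4}{\Delta^2+\rho^2},\quad x_*=\min\{n,\sqrt n\Delta^2\}.
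\]
We assume $\rho\le\epsilon\Delta^2$, where $\epsilon$ is a small universal constant that is chosen last. Hidden constants do not depend on $\epsilon$. Fix $x\in[1,x_*]$. The abbreviation \emph{whp} means with probability at least $1-e^{-x}/100$.

We first record some inequalities. Since $1\le D_t\le b\le n$, we have $n^{-1/2}\le\omega\le1$. If $k_*<p$, then $tp/s^2>2$, so that $L_t\le tp/s^2$ and
\begin{equation}\label{eq:sparsecase}
\rho=\frac{s\omega}t,\qquad k_*\ge2s,\qquad s\log(ep/k_*)\le2sL_t=2n\rho\omega .
\end{equation}
If $k_*=p$, then $p\le3s^2/t$ and $n\rho^2\ge p/3$. In both cases,
\begin{equation}\label{eq:basic}
b\le h_p(s)\le h_p(k_*)\lesssim n\rho^2,\qquad x\le n\Delta^2\min\{\sqrt\epsilon,\omega\}.
\end{equation}
For the last bound, use $x\le\sqrt n\Delta^2$, $x^2\le n^{3/2}\Delta^2$ and $n^{-1/2}\le\rho\le\epsilon\Delta^2$.

We use the following standard facts \cite{Vershynin} without further comment. Let $y\ge1$ and let $G$ be a standard Gaussian $k\times m$ matrix. Each of these bounds holds with probability at least $1-e^{-y}$:
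\begin{gather*}
|\mathcal N(0,1)|\lesssim\sqrt y,\qquad|\chi_k^2-k|\lesssim\sqrt{ky}+y,\\
\|G\|\le\sqrt k+\sqrt m+C\sqrt y,\qquad\|G^TG-kI_m\|\lesssim\sqrt{k(m+y)}+m+y .
\end{gather*}

The first lemma says that matrix weights produce no more noise than $r$ selected features would. It is in the spirit of the moment comparisons of Haagerup and Thorbj{\o}rnsen \cite{HT} and Buchholz \cite{Buchholz}, and of the cumulant expansions in \cite{BvH}. We prove it in Appendix~\ref{app:comp}.

\begin{lemma}\label{lem:comp}
Let $Z_1,Z_2,\dots$ be i.i.d.\ centred real symmetric $m\times m$ random matrices with moments of all orders. Assume that all joint cumulants of the entries of $Z_1$ are nonnegative. Let $A_1,\dots,A_p$ be Hermitian $N\times N$ matrices with $\|A_j\|\le1$ and $\|\sum_jA_j^2\|\le r$, where $r$ is a positive integer. Then, for every even $d$,
\[
\E\Big\|\sum_{j=1}^pZ_j\otimes A_j\Big\|^d\le mN\,\E\|Z_1+\dots+Z_r\|^d .
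\]
\end{lemma}

\begin{lemma}\label{lem:pca}
There is a universal constant $C_1$ with the following property. Let $Y$ be as in \eqref{eq:input}, and let $\Pi$ be a fixed weight family with $N\le e^{2n}$ and
\begin{equation}\label{eq:good}
\lambda(\Pi)\ge C_1\big(1+\sqrt{r(\Pi)/n}\big).
\end{equation}
Then $\langle\mathrm{PCA}(Y,\Pi),\nu\rangle^2\ge2/3$ whp.
\end{lemma}

\begin{proof}
Write $y_j=\theta_j\zeta+g_j$, $\Sigma=\sum_j\theta_j^2\Pi_j$, $\lambda=\|\Sigma\|$ and $r=r(\Pi)$. Then
\[
M-\zeta\zeta^T\otimes\Sigma=\sum_j(g_jg_j^T-I)\otimes\Pi_j+\sqrt\lambda\sum_j(\zeta g_j^T+g_j\zeta^T)\otimes\frac{\theta_j\Pi_j}{\sqrt\lambda}.
\]
We apply Lemma~\ref{lem:comp} to both sums with $d=10n$, so that $(mN)^{1/d}\lesssim1$.

By Wick's formula, a joint cumulant of order at least two of entries of $gg^T$ counts connected pairings, and so is nonnegative. The $L^d$ norm of the first sum is therefore at most a constant times that of $\sum_{j\le\lceil r\rceil}(g_jg_j^T-I)$. This is $O(\sqrt{nr}+n)$.

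For the second sum, rotate so that $\nu$ is the first basis vector. The entries of $\zeta g^T+g\zeta^T$ are then jointly Gaussian with nonnegative covariances. The lemma applies with $r=1$, and the sum has $L^d$ norm $O(n)$.

By Markov's inequality and \eqref{eq:good} with $C_1$ large, whp
\[
\|M-\zeta\zeta^T\otimes\Sigma\|\le Cn\big(1+\sqrt{r/n}+\sqrt\lambda\big)\le\lambda\|\zeta\|^2/8 .
\]
A top unit eigenvector $\phi$ of $M$ then satisfies $\langle\phi,(\nu\nu^T\otimes\Sigma)\phi\rangle\ge3\lambda/4$. Put $Q=\mathrm{Re}(FF^*)$. As $\Sigma\preceq\lambda I$, we get $\nu^TQ\nu=\langle\phi,(\nu\nu^T\otimes I)\phi\rangle\ge3/4$. The matrix $Q$ is positive semidefinite with trace one, so all its eigenvalues except the largest are at most $1/4$. Its top eigenvector $u$ therefore satisfies $3/4\le\langle u,\nu\rangle^2+(1-\langle u,\nu\rangle^2)/4$.
\end{proof}

\begin{lemma}\label{lem:trunc}
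Let $y=\mu+g$, where $\mu$ is fixed and supported on $S$, and $g\sim\mathcal N(0,I_p)$. Let $\min\{2s,p\}\le k\le p$, $J=J_k(y)$ and $R_k=x+s\log(ep/k)\mathbf 1(k<p)$. Then whp
\[
\|g_J\|^2\lesssim h_p(k)+x,\qquad\|\mu_{J^c}\|^2\lesssim R_k,\qquad|\langle g_J,\mu\rangle|\lesssim\|\mu\|\sqrt{R_k}.
\]
\end{lemma}

\begin{proof}
The first claim follows from a union bound over all sets of size $k$. For $k=p$ the other two are clear. Let $k<p$. We may assume $\|g_S\|^2\lesssim s+x$, which gives the third claim. The set $J\setminus S$ has at least $k/2$ elements, so $y_j^2\le2\|g_J\|^2/k$ for all $j\notin J$. Hence $\|\mu_{J^c}\|^2\le4s\|g_J\|^2/k+2\|g_S\|^2\lesssim R_k$.
\end{proof}

By \eqref{eq:sparsecase} and \eqref{eq:basic},
\begin{equation}\label{eq:R}
R_{k_*}\lesssim n\Delta^2\min\{\sqrt\epsilon,\omega\}.
\end{equation}
The next lemma is the core of the argument. Matrix weights retain only a small fraction of the signal. This fraction turns out to be enough whenever seeds are too expensive.

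\begin{lemma}\label{lem:weights}
With probability at least $1-e^{-x}/20$, steps 1 and 2 of Algorithm~\ref{alg:dir} produce a family that satisfies \eqref{eq:good}, or a scalar family with $r(\Pi)=k_*$ and $\lambda(\Pi)\ge\Delta^2/2$.
\end{lemma}

\begin{proof}
If $k_*=p$, take the family that selects every feature. Assume now that $k_*<p$. By \eqref{eq:sparsecase},
\begin{equation}\label{eq:tDelta}
t\Delta^2/s\ge\omega/\epsilon .
\end{equation}

\emph{Case 1: $h_p(t)\le6b$ or $\omega^2\ge1/K$.} We claim that whp some seed $u$ satisfies
\begin{equation}\label{eq:seed}
\langle u,\nu\rangle^2\gtrsim\min\{1,\omega/\epsilon\}.
\end{equation}
If $\omega^2\ge1/K$, then $m\le KD_t\le Kb$, and the net of $\RR^m$ contains such a seed. Otherwise $t\le t'$. Put $y=Y^{(1)}\nu=\|\zeta\|\theta+g$. By \eqref{eq:basic}, whp $\|y_S\|\ge\langle y,\theta\rangle/\Delta\gtrsim\sqrt n\Delta$. The $t$ largest entries of $y$ have squared norm at least $(t/s)\|y_S\|^2$. So there is a net point $v$, depending only on $y$, with $\langle v,y\rangle^2\gtrsim nt\Delta^2/s$. Now
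\[
(Y^{(1)})^Tv=\langle v,y\rangle\nu+(I-\nu\nu^T)(E^{(1)})^Tv .
\]
The matrix $E^{(1)}(I-\nu\nu^T)$ is independent of $y$, so whp the last term has squared norm $O(n)$. Together with \eqref{eq:tDelta}, this proves \eqref{eq:seed}.

Apply Lemma~\ref{lem:trunc} to $Y^{(2)}u$, with $\mu=\langle\zeta,u\rangle\theta$ and $k=k_*$. By \eqref{eq:R} and \eqref{eq:seed}, $\|\mu_{J^c}\|^2\lesssim\sqrt\epsilon\|\mu\|^2$. Hence $\lambda(\Pi)=\|\theta_J\|^2\ge\Delta^2/2$.

\emph{Case 2: $h_p(t)>6b$ and $\omega^2<1/K$.} Since $b_t\le b$, we have $h_n(D_t)\le b$. Take $L=\lceil L_t\rceil$ and $D=tL\le2D_t\le2b$. For $K\ge6$ we have $D\le n/3$, so $N=\dim\mathcal H_D\le\binom nD\le e^{2b}$. Thus step 2 forms the family $\Pi_j=\Pi_{D,L}(\xi_j)$, where $\xi_j=y_j^{(1)}+\mathrm i\,y_j^{(2)}$.

We first show that
\begin{equation}\label{eq:dovetail}
\sqrt{s/t}\;\omega^{L+1}\ge1 .
\end{equation}
If not, then $\log(s/t)<(L+1)\log(n/D_t)\le3L_t\log(n/D_t)$. Since $p/t\le e^{L_t}(s/t)^2$, this gives
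\[
\log(ep/t)\le1+L_t+6L_t\log(n/D_t)\le6L_t\log(en/D_t).
\]
Hence $h_p(t)\le6h_n(D_t)\le6b$, a contradiction.

Next we bound $\lambda(\Pi)$ from below. Let $g=E^{(1)}\nu$ and
\[
B=\{j:\ \theta_j^2\ge\Delta^2/(4s),\ |g_j|\le|\theta_j|\|\zeta\|/2\}.
\]
Whp $\|g_S\|^2\lesssim s+x\lesssim\sqrt\epsilon\,n\Delta^2$ by \eqref{eq:R}, and then
\[
\|\theta_{B^c}\|^2\le\Delta^2/4+4\|g_S\|^2/\|\zeta\|^2\le\Delta^2/2 .
\]
Since $\log p\le n$, whp $\|\xi_j\|^2\lesssim n(1+\theta_j^2)$ for all $j$. For $j\in B$ we have $|\nu^T\xi_j|\ge|\theta_j|\|\zeta\|/2$, and therefore
\[
q_j:=\frac{|\nu^T\xi_j|^2}{\|\xi_j\|^2}\ge c_0\min\{1,\Delta^2/s\}.
\]
Here $c_0\in(0,1]$ is universal and does not depend on $K$. We now fix $K=(10/c_0)^2$ and require $\epsilon\le K^{-1/2}$. By \eqref{eq:tDelta},
\[
1-(1-q_j)^t\ge\tfrac12\min\{1,tq_j\}\ge\tfrac{c_0}2\min\{1,\omega/\epsilon\}\ge\tfrac{c_0}2\sqrt K\,\omega=5\omega .
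\]
Consider the unit vector $\psi=\nu^{\otimes D}\in\mathcal H_D$. The summands of $\mathsf N_{\xi_j}$ are projections on different tensor factors, so $\langle\psi,\Pi_j\psi\rangle=\PP(\mathrm{Bin}(D,q_j)\ge L)$. Split the $D$ trials into $L$ groups of size $t$, and ask for a success in each group. This gives
\begin{equation}\label{eq:lambda}
\lambda(\Pi)\ge\sum_{j\in B}\theta_j^2\langle\psi,\Pi_j\psi\rangle\ge\frac{\Delta^2}2(5\omega)^L .
\end{equation}

It remains to bound $r(\Pi)$. For $j\notin S$, the law of $\xi_j$ is invariant under the unitary group of $\CC^m$. This group acts irreducibly on $\mathcal H_D$. By Schur's lemma $\E\Pi_j=\varkappa I$, where $\varkappa=\operatorname{rank}(\Pi_j)/N$. The rank is the number of monomials of degree $D$ in $m$ variables that are divisible by the $L$-th power of the first variable. Therefore
\[
\varkappa=\binom{m+D-L-1}{D-L}\Big/\binom{m+D-1}D=\prod_{l=0}^{L-1}\frac{D-l}{m+D-1-l}\le\Big(\frac Dm\Big)^L\le(6\omega^2)^L .
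\]
Independent random Hermitian matrices $H_j$ satisfy $\E\tr\exp(\sum_jH_j)\le\tr\exp(\sum_j\log\E e^{H_j})$ \cite[Lemma~3.4]{Tropp}. Here $\E e^{\Pi_j}=(1+(e-1)\varkappa)I$ for $j\notin S$. By Markov's inequality, whp
\[
r(\Pi)\le s+\Big\|\sum_{j\notin S}\Pi_j\Big\|\le s+2p\varkappa+\log N+x+5 .
\]
We have $p\le e^{L_t}s^2/t\le e^Ln\rho^2$, $6e<25$, $t\le n$ and $\log N+x\le3n$. Also $1\le\sqrt{s/t}\le\rho\omega^L$, by \eqref{eq:sparsecase} and \eqref{eq:dovetail}. Thus
\[
1+\sqrt{r(\Pi)/n}\lesssim1+\sqrt{s/t}+\rho(5\omega)^L\lesssim\rho(5\omega)^L\le2\epsilon\,\lambda(\Pi),
\]
where the last step uses \eqref{eq:lambda}. For small $\epsilon$ this gives \eqref{eq:good}.
\end{proof}

\begin{proposition}\label{prop:dir}
Assume \eqref{eq:input} and the conditions of Theorem~\ref{thm:main}. For each $x\in[1,x_*]$, with probability at least $1-e^{-x}/4$, the output of Algorithm~\ref{alg:dir} satisfies
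\[
\Delta^2-\langle\hat w,\theta\rangle^2\le C_2(\eta+x/n)\qquad\text{and}\qquad\langle\hat w,\theta\rangle^2\ge c\,\Gamma,
\]
where $C_2$ is a universal constant.
\end{proposition}

\begin{proof}
Steps 3, 4 and 5 each use a fresh matrix, so at each step we condition on the earlier ones.

\emph{Step 3.} Let $\Pi$ be the family from Lemma~\ref{lem:weights}, and let $u=\mathrm{PCA}(Y^{(3)},\Pi)$. We show that whp $\langle u,\zeta\rangle^2\gtrsim n$. If \eqref{eq:good} holds, this follows from Lemma~\ref{lem:pca}. Otherwise $\Pi$ selects a set $J$ of size $k_*$, and $\lambda=\|\theta_J\|^2$ satisfies
\[
1/2\le\Delta^2/2\le\lambda<C_1(1+\sqrt{k_*/n})\le C_1(1+C\epsilon\Delta^2).
\]
For small $\epsilon$ this forces $\Delta^2\le4C_1$. By \eqref{eq:basic}, $k_*+x\lesssim\sqrt\epsilon\,n$. The vector $u$ is a top right singular vector of the submatrix $Y_J$ of $Y^{(3)}$ with rows $J$. Applying $Y_J^T$ to $\theta_J/\sqrt\lambda$ gives $\sqrt\lambda\zeta+g$ with $g\sim\mathcal N(0,I_m)$. So whp
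\begin{gather*}
\|Y_J\|^2\ge m+\lambda\|\zeta\|^2-C\sqrt{nx}\ge m+n/50,\\
\|Y_J\|=\|Y_Ju\|\le\sqrt\lambda\,|\langle u,\zeta\rangle|+\sqrt m+C\sqrt{k_*+x}.
\end{gather*}
Comparing the two bounds gives $|\langle u,\zeta\rangle|\gtrsim\sqrt n$.

\emph{Step 4.} For a unit vector $w$, put $\gamma(w)=\langle w,\theta\rangle$ and $d(w)=(\Delta^2-\gamma(w)^2)^{1/2}$. Thus $d(w)$ is the distance from $\theta$ to the line through $w$. We have $y=Y^{(4)}u=\mu+g$, with $\mu=\langle\zeta,u\rangle\theta$ and $\|\mu\|^2\asymp n\Delta^2$.

For $k=\min\{2s,p\}$, Lemma~\ref{lem:trunc} gives $\|y_J-\mu\|^2\lesssim h_p(s)+x$. The corresponding $w'\in\mathcal W$ therefore has $d(w')^2\lesssim\eta+x/n$.

For $k=k_*$, the same lemma with \eqref{eq:basic} and \eqref{eq:R} gives
\[
\langle y_J,\mu\rangle=\|\mu\|^2-\|\mu_{J^c}\|^2+\langle g_J,\mu\rangle\ge\|\mu\|^2/2,\qquad\|y_J\|^2\lesssim n(\Delta^2+\rho^2).
\]
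The corresponding $w''\in\mathcal W$ therefore has $\gamma(w'')^2\gtrsim\Gamma$.

\emph{Step 5.} Put $\sigma=\sqrt{(b+x)/n}\le\sqrt2$. By \eqref{eq:basic} and $\Delta\ge1$, we have $\sigma\lesssim\epsilon^{1/4}\Delta^2$. Since $\Gamma\ge\frac12\min\{\Delta^2,\epsilon^{-2}\}$, it follows that
\begin{equation}\label{eq:sigma}
\sigma\lesssim\epsilon^{1/4}\Gamma,\qquad\sigma\lesssim\sqrt\sigma\lesssim\epsilon^{1/8}\sqrt\Gamma .
\end{equation}
Write $Y=Y^{(5)}$ and $E=E^{(5)}$. For $v,w\in\mathcal W$, the matrix $H=vv^T-ww^T$ has rank at most two and trace zero, and
\[
\|Y^Tv\|^2-\|Y^Tw\|^2=\|\zeta\|^2(\gamma(v)^2-\gamma(w)^2)+2\theta^THE\zeta+\tr(HEE^T).
\]
The last term is $\|H\|$ times a difference of two $\chi_m^2$ variables. By a union bound, whp the last two terms are $O(n\sigma(\|H\theta\|+\|H\|))$ for all pairs. Taking $v=\hat w$, we obtain
\begin{equation}\label{eq:select}
\gamma(w)^2-\gamma(\hat w)^2\lesssim\sigma(\|H\theta\|+\|H\|)\qquad\text{for all }w\in\mathcal W .
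\end{equation}
The triangle inequality through $\theta\theta^T/\Delta^2$ gives $\|H\|\le(d(\hat w)+d(w))/\Delta$. As $\Delta\ge1$, \eqref{eq:select} with $w=w'$ yields $d(\hat w)^2-d(w')^2\lesssim\sigma(d(\hat w)+d(w'))$. Hence $d(\hat w)\le d(w')+C\sigma$. Since $b\le n\eta$, the first claim follows.

For the second claim we may assume $|\gamma(\hat w)|\le|\gamma(w'')|$. With $w=w''$ we then have $\|H\theta\|\le2|\gamma(w'')|$ and $\|H\|\le1$. By \eqref{eq:sigma} and \eqref{eq:select}, $\gamma(\hat w)^2\ge\gamma(w'')^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\gamma_a=\langle w_a,\theta\rangle$, and first take $x=x_*$. The matrix $Y^{(6)}$ is independent of $(w_1,w_2)$, so whp
\[
|T-\gamma_1\gamma_2/6|\lesssim(1+|\gamma_1|+|\gamma_2|)\sqrt{x_*/n}.
\]
By Proposition~\ref{prop:dir} and \eqref{eq:sigma}, $\sgn T=\sgn(\gamma_1\gamma_2)$ with probability at least $1-\frac34e^{-x_*}$. On this event, choose $\pi=\sgn\gamma_1$ in the definition of $\ell$. Each $w_a$ is independent of the observations that it labels, so
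\begin{equation}\label{eq:risk}
\E\,\ell(\hat z,z)\le\max_{a=1,2}\E\,\Phi(-|\gamma_a|)+\tfrac34e^{-x_*}.
\end{equation}
We have $\Phi(-u)\le\frac12e^{-u^2/2}$ for $u\ge0$, $e^{-x_*}\le e^{-n}+\frac12e^{-\Delta^2/2}$ and $\Gamma\le\Delta^2$. The second claim of Proposition~\ref{prop:dir} now gives the second bound in \eqref{eq:rate}.

For the first bound, note that the derivative of $-\log\Phi(-u)$ is at most $u+1$ for $u\ge0$. As $\Delta\ge1$, this implies $\Phi(-|\gamma_a|)\le\Phi(-\Delta)e^{2V}$, where $V=\Delta^2-\gamma_a^2$. Let $U=\min\{x_*,\,n(V/C_2-\eta)_+\}$. Applying Proposition~\ref{prop:dir} for every $x\in[1,x_*]$ shows that $\E U\le2$. It also shows that $V\le C_2(\eta+U/n)$ outside an event of probability $e^{-x_*}/4$. Since $U\le n$, we have $\E e^{2C_2U/n}\le1+O(1/n)$. Thus \eqref{eq:risk} gives
\[
\E\,\ell(\hat z,z)\le\Phi(-\Delta)e^{2C_2\eta}(1+O(1/n))+e^{-\sqrt n\Delta^2}+e^{-n}.
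\]
Finally, $e^{-\sqrt n\Delta^2}\le e^{-\Delta^2}e^{1-\sqrt n}\lesssim\Phi(-\Delta)/n$, and $\eta\ge1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:width}}

\begin{proof}
Put $q=s^2/p$ and $a=\Delta^2/s$, and define
\[
L=\max\{1,L_t/18\},\qquad\tau=e^{18}A\max\{t,q\},\qquad D=\tau L,\qquad\epsilon=a\sqrt{\tau n/L}.
\]
Then $\tau\ge At$ and $D\ge AD_t$, and
\begin{equation}\label{eq:param}
qe^{18L}\le\tau,\qquad\epsilon\lesssim\sqrt A\,\Delta^2/\rho_t .
\end{equation}
It suffices to show that $\Adv_{\tau,D}^2\le1+O(\epsilon^2)$ for small $\epsilon$.

Decreasing exponents preserves the property of having width $(\tau,D)$. So the normalised Hermite polynomials $H_\alpha$, with $\alpha$ of width $(\tau,D)$, form an orthonormal basis of $\mathcal V_{\tau,D}$ in $L^2(\QQ)$. We have $\E_\PP H_\alpha=\E(\theta z^T)^\alpha/\sqrt{\alpha!}$. This vanishes unless all row and column sums of $\alpha$ are even. If they are even, and $\alpha$ has degree $d$ and involves $v$ features and $k$ observations, then $v,k\le d/2$ and $(\E_\PP H_\alpha)^2\le(s/p)^{2v}a^d/\alpha!$. Hence
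\[
\Adv_{\tau,D}^2-1\le\sum_{d\ge2}\ \sum_{1\le v,k\le d/2}B(v,k,d),\qquad B(v,k,d)=\Big(\frac sp\Big)^{2v}a^d\sum_\alpha\frac1{\alpha!}.
\]
The last sum runs over all $\alpha$ of width $(\tau,D)$ with the given $v,k,d$. We show that $B(v,k,d)\le(C\epsilon)^d$, which proves the theorem. We may assume $k\le n$. We use that $1/\alpha!$ sums to $f^d/d!$ over all $\alpha$ of degree $d$ supported on $f$ given positions.

\emph{Case 1: $v\le\tau$ or $k\le D$.} Here we ignore the width. Using $(n/k)^k\le(n/k)^{d/2}$,
\[
B(v,k,d)\le\frac{q^v}{v!}\,\frac{n^k}{k!}\,\frac{(vka)^d}{d!}\le(e^2\epsilon)^d\Big(\frac qv\Big)^v\Big(\frac vd\sqrt{\frac{kL}\tau}\Big)^d .
\]
Recall that $(y/j)^j\le e^y$ for $y,j>0$. If $v\le\tau$, then $k\le d$ and $d\ge2v$ show that the last factor is at most
\[
(v/\tau)^{d/2}(vL/d)^{d/2}\le(v/\tau)^ve^{vL}.
\]
If $v>\tau$ and $k\le D$, the last factor is at most $(vL/d)^d\le e^{vL}$, and $q/v\le q/\tau$. Either way, \eqref{eq:param} gives
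\[
B(v,k,d)\le(e^2\epsilon)^d(qe^L/\tau)^v\le(e^2\epsilon)^d .
\]

\emph{Case 2: $v>\tau$ and $k>D$.} Give each feature weight $1/\tau$ and each observation weight $1/D$. The total weight is $W=v/\tau+k/D>2$, and every bag has weight at most $2$. We first construct a tree decomposition with $\beta=\lfloor W\rfloor+1$ bags, each of weight at most $6$.

Root the tree, and make it binary by duplicating bags. Assign each vertex to the highest node whose bag contains it. Repeatedly cut off a minimal rooted subtree of the remaining tree whose assigned weight is at least $1$. Each such piece has assigned weight less than $1+1+2$. Including the remainder, there are at most $\beta$ pieces. Contract each piece and merge its bags. A vertex of a merged bag is either assigned to the piece, or lies both in the top bag of the piece and in the parent of that bag. So merged bags have weight at most $6$. Adding empty leaves gives exactly $\beta$ bags.

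Given the vertex set, such a decomposition is determined by the following data.
\begin{itemize}
\item A rooted plane tree with $\beta$ nodes. There are at most $4^\beta$ choices.
\item The node to which each vertex is assigned. There are at most $\beta^{v+k}$ choices.
\item For each node, proceeding from the root, the part of its parent's bag that it inherits. A bag has at most $6D$ vertices because $D\ge\tau$, so there are at most $2^{6D\beta}$ choices.
\end{itemize}
At most $36\beta\tau D$ pairs of a feature and an observation share a bag, and $\alpha$ is supported on these pairs. Therefore
\[
B(v,k,d)\le4^\beta2^{6D\beta}\,\frac{(q\beta)^v}{v!}\,\frac{(n\beta)^k}{k!}\,\frac{(36\beta\tau Da)^d}{d!}.
\]
Now $\tau a=\epsilon\sqrt{D/n}$. Since $D<k\le n$, we also have $(D/n)^{d/2}\le(D/n)^k$. It follows that
\[
B(v,k,d)\le(36\epsilon)^d\Big(\frac q\tau\Big)^v4^\beta2^{6D\beta}\,\frac{(\tau\beta)^v}{v!}\,\frac{(D\beta)^k}{k!}\,\frac{(D\beta)^d}{d!}\le(36\epsilon)^d\Big(\frac q\tau\Big)^ve^{9D\beta}.
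\]
Finally $D\beta\le2DW=2(vL+k)\le2vL+d$. By \eqref{eq:param}, $B(v,k,d)\le(36e^9\epsilon)^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

\begin{proof}
Draw a standard Gaussian matrix $G$. The matrices $(X\pm G)/\sqrt2$ are independent samples from \eqref{eq:model} with parameters $(\theta/\sqrt2,z)$. For each of them independently, permute the columns uniformly at random and multiply them by uniform signs. Run the algorithm, and undo both operations on its output. Call the results $z^{(1)}$ and $z^{(2)}$. Put $U=\langle z^{(1)},z^{(2)}\rangle/n$ and $\Psi=\mathbf 1(|U|\ge(1-2\delta)^2/2)$.

Under $\QQ$, the input to the algorithm is independent of the random signs. So $z^{(1)}$ and $z^{(2)}$ are independent and uniform, and $U$ has mean zero and variance $1/n$.

Under the alternative, the transformed labels and data are independent of the permutation. So the vectors $(z_i^{(a)}z_i)_{i\le n}$, $a=1,2$, are independent, and each is exchangeable. Let $m_1,m_2$ be their averages. Given $m_1$ and $m_2$, the statistic $U$ has mean $m_1m_2$ and variance $(1-m_1^2)(1-m_2^2)/(n-1)$. With probability at least $\beta^2$ we have $|m_1m_2|\ge(1-2\delta)^2$. Chebyshev's inequality under each hypothesis gives the claim.
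\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:comp}}\label{app:comp}

\begin{proof}
For a partition $\pi$ of $\{1,\dots,d\}$, write $j\sim\pi$ if $(j_1,\dots,j_d)$ is constant on every block of $\pi$. Mixed cumulants of independent variables vanish. The moment--cumulant formula therefore gives
\[
\E\tr(Z_{j_1}\cdots Z_{j_d})=\sum_{\pi:\,j\sim\pi}c(\pi),\qquad c(\pi)=\sum_{i_1,\dots,i_d}\ \prod_{B\in\pi}\operatorname{cum}\big((Z_1)_{i_li_{l+1}}:l\in B\big),
\]
where $i_{d+1}=i_1$. By assumption $c(\pi)\ge0$, and $c(\pi)=0$ if $\pi$ has a singleton. With $A_\pi=\sum_{j\sim\pi}A_{j_1}\cdots A_{j_d}$, we obtain
\[
\E\tr\Big(\sum_jZ_j\otimes A_j\Big)^d=\sum_\pi c(\pi)\tr A_\pi,\qquad\E\tr(Z_1+\dots+Z_r)^d=\sum_\pi c(\pi)r^{|\pi|}.
\]
We claim that $\|A_\pi\|\le r^{|\pi|}$ when $\pi$ has no singleton. The first trace is then at most $N$ times the second, and the lemma follows because $d$ is even.

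To prove the claim, attach to each block $B$ an auxiliary space $\CC^{p+1}$ with basis $e_0,\dots,e_p$. For $l\in B$, let $T_l$ act on $\CC^N$ and on the space of $B$ by
\[
T_l=\begin{cases}\sum_jA_j\otimes e_0e_j^T&\text{if }l=\min B,\\ \sum_jA_j\otimes e_je_0^T&\text{if }l=\max B,\\ \sum_jA_j\otimes e_je_j^T&\text{otherwise},\end{cases}
\]
and as the identity on the other auxiliary spaces. Then $T_1\cdots T_d=A_\pi\otimes(e_0e_0^T)^{\otimes|\pi|}$. In the first two cases $\|T_l\|^2=\|\sum_jA_j^2\|\le r$. In the third case $\|T_l\|\le1$. Multiplying these bounds proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:minimax}}

\begin{proof}
Choose $s-1$ disjoint blocks in $\{2,\dots,p\}$, each of size $r=\lfloor(p-1)/(s-1)\rfloor\ge\lfloor p/s\rfloor$. Put
\[
a=\min\Big\{\frac{\Delta^2}{s-1},\ \frac{\log(er)}{16n}\Big\},\qquad\text{so that}\qquad(s-1)a\gtrsim\min\{\Delta^2,\eta\}.
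\]
Let $z$ be uniform, and let $\theta_1=(\Delta^2-(s-1)a)^{1/2}$. Independently in each block, give one uniformly chosen coordinate of $\theta$ the value $\pm\sqrt a$ with a uniform sign. Set the remaining coordinates to zero. Then $\|\theta\|=\Delta$ and $\|\theta\|_0\le s$.

Let $R$ be the Bayes error for estimating $z_1$ from $X$ and $z_2,\dots,z_n$. The number of ordered pairs $(i,i')$ with $\hat z_i\hat z_{i'}\ne z_iz_{i'}$ equals $2n^2\ell(1-\ell)$. For $i\ne i'$, the product $\hat z_i\hat z_{i'}z_{i'}$ estimates $z_i$ from $X$ and the other labels. Hence $\E\ell\ge\frac{n-1}{2n}R\ge R/4$.

Fix $z_2,\dots,z_n$, and let $z^\pm$ be the label vectors with $z_1=\pm1$. Given $z^\pm$, the first row of $X$ and the blocks of rows are independent. The law $P_\pm$ of a block with rows $x_1,\dots,x_r$ has density
\[
f_\pm=\frac1r\sum_{j=1}^re^{-na/2}\cosh\big(\sqrt a\,\langle x_j,z^\pm\rangle\big)\ge e^{-na/2}
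\]
with respect to the standard Gaussian law. Write $\E_0$ for expectation under that law. A direct computation gives
\[
\E_0(f_+-f_-)^2=\frac2r\big(\cosh(na)-\cosh((n-2)a)\big)\le\frac{4a}r\,na\,e^{na}.
\]
The two Kullback--Leibler divergences between $P_+$ and $P_-$ are equal by symmetry. Therefore
\begin{align*}
\mathrm{KL}(P_+\|P_-)&=\tfrac12\E_0(f_+-f_-)(\log f_+-\log f_-)\le\tfrac12e^{na/2}\,\E_0(f_+-f_-)^2\\
&\le\frac{2a}r\,na\,e^{3na/2}\le\frac a8\cdot\frac{\sqrt{er}\log(er)}r\le\frac a4 .
\end{align*}
The Bayes error based on the first row alone is $\Phi(-\theta_1)$. The minimum of two products of densities is at least the product of the minima. We combine this with the Bretagnolle--Huber inequality $\int\min(dP,dP')\ge\frac12e^{-\mathrm{KL}(P\|P')}$ \cite[Lemma~2.6]{Tsybakov}, applied to all blocks together. This gives
\[
R\ge\tfrac12\,\Phi(-\theta_1)\,e^{-(s-1)a/4}.
\]
The function $u\mapsto e^{u^2/2}\Phi(-u)$ is decreasing, so $\Phi(-\theta_1)\ge\Phi(-\Delta)e^{(s-1)a/2}$. We conclude that $\E\ell\ge\frac18\Phi(-\Delta)e^{(s-1)a/4}$.
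\end{proof}

\end{document}
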